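\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{Level-2 large deviation principle for Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large deviations of empirical measures for geometric Lorenz flows, with the volume or the SRB measure as a reference. By means of inducing, we prove the level-2 Large Deviation Principle whenever the exponential rate at which the unstable separatrices return to the equilibrium is zero or infinite, and we identify the rate function. In the standard family of Lorenz flows this covers almost every parameter, and also a residual set of parameters. For a dense set of parameters we show that no large deviation principle holds, even for the time averages of a smooth function.
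\end{abstract}
\maketitle

\section{Introduction}
On a uniformly hyperbolic attractor, the exponential rates of rare events can be computed from entropy and Lyapunov exponents \cite{Kif90,You90}. The Lorenz attractor, in the geometric form introduced in \cite{ABS77,GW79} and supported by Tucker's theorem \cite{Tuc02}, is the basic robust attractor outside this theory. It contains an equilibrium, so return times are unbounded, and in general it has no finite Markov partition. This paper asks whether its large deviations can still be computed.

Let $X^t$ be a continuous semiflow on a compact metric space $\N$, and let $\mathcal M(\N)$ be the space of Borel probability measures on $\N$ with the weak* topology. Put
\[V_T(z)=\frac1T\int_0^T\delta_{X^tz}\dd t.\]
The {\it level-2 Large Deviation Principle} (LDP) holds for a reference measure $m$ if there is a lower semicontinuous $I\colon\mathcal M(\N)\to[0,\infty]$ such that
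\begin{equation}\label{low}
\liminf_{T\to\infty}\frac1T\log m\{V_T\in\mathcal G\}\geq-\inf_{\mathcal G}I\quad\text{for every open }\mathcal G,
\end{equation}
\begin{equation}\label{up}
\limsup_{T\to\infty}\frac1T\log m\{V_T\in\mathcal C\}\leq-\inf_{\mathcal C}I\quad\text{for every closed }\mathcal C.
\end{equation}

For Lorenz flows, Ara\'ujo \cite{Ara07} proved that the volume of the points deviating from the SRB average decays exponentially. This upper bound was extended to singular-hyperbolic attracting sets in \cite{AST19}. Young towers give large deviation principles in a neighborhood of the mean \cite{MN08,RY08}. For generic Lorenz attractors, Shi, Tian, Varandas and Wang \cite{STVW23} obtained level-2 bounds for weak Gibbs measures, and these bounds match under a Gibbs hypothesis. Recent results on suspensions over countable Markov shifts include level-1 principles \cite{IJV26} and level-2 upper bounds \cite{IRV26}. For smooth interval maps the LDP is a theorem in the topologically exact case \cite{CRT19}, and there is a multimodal counterexample \cite{TT}. To our knowledge, it has remained open whether the LDP for the volume or the SRB measure holds for Lorenz flows, with no example known on either side.

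The difficulty comes from the equilibrium. An orbit which passes very close to it must afterwards follow an unstable separatrix for a long time. During that time the volume of the set of nearby orbits is not determined by the Jacobian, and so the Gibbs property fails by an exponential factor.

Our strategy is adapted from Takahasi's work on countable Markov shifts without Gibbs states \cite{Tak23}. His idea is to ask for a Gibbs estimate only at returns to a fixed inducing domain, and to use this {\it local Gibbs state} to bound the partition functions of the original system in its non-compact part. We use the idea, though none of the results, of that paper. Here the non-compact part consists of long passages near the equilibrium. We convert orbit segments into branches of an induced full shift, and then estimate the one excursion which is unfinished at time $T$. That excursion decides whether the LDP holds. Returning to a large scale at a small cost is also the theme of \cite{CRT19}, and the comparison of an orbit with a critical orbit goes back to \cite{BC85}.

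\subsection{Statements of results}
Write $d(x)=-\log|x|$. We use the standard model \cite{GW79,AP10}. A {\it geometric Lorenz flow} $X^t$ is generated by a $C^1$ vector field on $\mathbb R^3$ which equals $(\lambda x,-\lambda'y,-\alpha\lambda z)$ on $[-1,1]^3$, where $0<\alpha<1$ and $0<\lambda<\lambda'$. We denote the origin by $o$ and the top face of the cube by $\Pi$. The orbit of $(x,y)\in\Pi$ with $x\neq0$ leaves the cube at time $d(x)/\lambda$, and one of two flow boxes carries it back to $\Pi$ in bounded time. The return time $\tau(x)$ depends only on $x$, the return map has the form $R(x,y)=(f(x),f_2(x,y))$, and the following hold.
\begin{itemize}
\item[(L1)] $f$ is $C^1$ on each side of $0$, $f(0^\pm)=\mp1$, $f(-1)>-1$, $f(1)<1$ and $\inf f'>\sqrt2$.
\item[(L2)] $\log f'=(1-\alpha)d+u$, $\lambda\tau=d+v$ and $\inf\tau>0$. The functions $u,v,f_2$ extend continuously to each of the closed halves $\{x\geq0\}$ and $\{x\leq0\}$.
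\item[(L3)] $|\partial_yf_2|\leq1/2$.
\end{itemize}
Let $\N$ be the closure of the set of points $X^s(x,y)$ with $(x,y)\in\Pi$, $x\ne0$, $0\leq s<\tau(x)$. It is compact and forward invariant, and it contains the attractor. As $\Pi$ is a cross-section, for some $s_0\in(0,\inf\tau)$ the flow embeds $\Pi\times[0,s_0]$ in $\N$, and the image of $\Pi\times(0,s_0)$ is relatively open.

We call $m\in\mathcal M(\N)$ {\it admissible} if, in the coordinates $(x,y,s)$, it is carried by $\{0\leq s<\tau(x)\}$ and its $(x,s)$-marginal has a bounded density which is bounded away from zero on $J_0\times[0,s_0]$ for some interval $J_0$. The normalized volume on $\N$ is admissible, because the divergence is negative in the cube. The SRB measure is admissible if $1/f'$ has bounded variation, because then so does the invariant density of $f$ \cite{Won78}.

For an ergodic measure $\nu$ of the flow, let $F(\nu)$ be its entropy minus its largest Lyapunov exponent. In particular $F(\delta_o)=-\lambda$. For $\varphi\in C(\N)$ and $\nu\in\mathcal M(\N)$ put
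\[Q(\varphi)=\sup_{\nu'\text{ ergodic}}\Big(F(\nu')+\int\varphi\dd\nu'\Big),\qquad
I(\nu)=\sup_{\varphi\in C(\N)}\Big(\int\varphi\dd\nu-Q(\varphi)\Big).\]
Thus $I$ is the largest lower semicontinuous convex function which does not exceed $-F$ on ergodic measures. We also put
\[M_T(\varphi)=\int\exp\Big(\int_0^T\varphi(X^tz)\dd t\Big)\dd m(z).\]

The two unstable separatrices of $o$ cross $\Pi$ at points with first coordinates $c_j^\pm=f^{j-1}(\mp1)$, $j\geq1$. Their {\it recurrence exponent} is
\[\beta=\max_{\pm}\ \limsup_{j\to\infty}\frac{d(c_j^\pm)}{j}\in[0,\infty].\]
We set $\beta=\infty$ if some $c_j^\pm$ equals $0$, that is, if there is a homoclinic loop.

\begin{theorema}[the level-2 LDP]
Let $X^t$ be a geometric Lorenz flow and let $m$ be admissible.
\begin{itemize}
\item[(a)] The lower bound \eqref{low} holds with the above function $I$. Moreover,
\begin{equation}\label{limit}\lim_{T\to\infty}\frac1T\log M_T(\varphi)=Q(\varphi)\end{equation}
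for every $\varphi\in C(\N)$ with $Q(\varphi)\geq\varphi(o)-(1-\alpha)\lambda$.
\item[(b)] If $\beta=0$ or $\beta=\infty$, then the level-2 LDP holds with the rate function $I$, and \eqref{limit} holds for every $\varphi\in C(\N)$.
\end{itemize}
\end{theorema}

The contraction principle \cite[Theorem~4.2.1]{DZ98} gives the following.

\begin{corollary}
If $\beta\in\{0,\infty\}$, then for every $\varphi\in C(\N)$ the time averages $\int\varphi\dd V_T$ satisfy the LDP on the whole real line, with the rate function $s\mapsto\inf\{I(\nu)\colon\int\varphi\dd\nu=s\}$.
\end{corollary}

\subsection{Applications}
Fix $\alpha\in(5/6,1)$ and consider the standard symmetric family
\[f_a(x)={\rm sgn}(x)\,(a|x|^\alpha-1),\qquad a\in A=\Big(\frac{5}{3\alpha},\,2\Big).\]
For each $a\in A$ take any geometric Lorenz flow with $f=f_a$, and any admissible measure. Write $\beta(a)$ for the recurrence exponent.

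\begin{theoremb}[typical parameters]
We have $\beta(a)=0$ for Lebesgue almost every $a\in A$, and $\beta(a)=\infty$ for a residual set of $a\in A$. The level-2 LDP holds for all these parameters.
\end{theoremb}

Theorem~A(b) is false without a condition on $\beta$, and $\beta=0$ cannot be weakened to the smallness of $\beta$.

\begin{theoremc}[failure of the LDP]
For every $\beta_0\in(0,1/4]$ there is a dense set of $a\in A$ such that $\beta(a)=\beta_0$ and some $C^\infty$ function $\varphi$ satisfies
\[\liminf_{T\to\infty}\frac1T\log M_T(\varphi)<\limsup_{T\to\infty}\frac1T\log M_T(\varphi).\]
For these parameters neither $V_T$ nor $\int\varphi\dd V_T$ satisfies the LDP, with any rate function.
\end{theoremc}

\subsection{Structure of the paper}
Section~2 sets up the inducing and proves the main estimate on partition functions. Section~3 contains the proofs of the three theorems and ends with a remark on their scope. The letter $C$ denotes positive constants whose values may change.

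\section{Inducing and control of the singularity}
In Section~\ref{s-symb} we reduce the flow to the interval map $f$. In Sections~\ref{s-dom} and \ref{s-gibbs} we construct induced branches with a local Gibbs property. In Section~\ref{s-part} we use them to bound partition functions. Section~\ref{s-liou} treats the case $\beta=\infty$.

\subsection{Symbolic representation of the flow}\label{s-symb}
Write $x_i=f^i(x)$ and $S_ng=\sum_{i<n}g\circ f^i$. For $w\in\{-,+\}^n$, the {\it cylinder} $[w]$ is the interval of points $x$ such that $x_0,\dots,x_{n-1}$ are nonzero and have the signs $w$. Its length is at most $2^{1-n/2}$. Let $\Sigma_0$ be the set of points whose orbits avoid $0$. Its complement is countable. We identify $\Sigma_0$ with the set of its itineraries, and denote by $\Sigma$ the closure of this set, which is a subshift. The coordinate $x$ extends continuously to $\Sigma$, and every point of $\Sigma\setminus\Sigma_0$ has an iterate at which $d=\infty$.

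A function on $\Sigma_0$ is {\it tame} if it extends continuously to $\Sigma$. Examples are $u$, $v$ and $\min(d,M)$. If $G$ is tame, the oscillation of $S_nG$ on $n$-cylinders is $o(n)$, uniformly. A function is {\it of logarithmic type} if it equals $G+\kappa d$ with $G$ tame and $\kappa\in\mathbb R$. By (L2), $\tau$ and $\log f'$ are of logarithmic type. Let $n(T,x)$ be the integer $n$ with $S_n\tau(x)\leq T<S_{n+1}\tau(x)$.

\begin{lemma}\label{reduce}
For every Lipschitz function $\varphi$ on $\N$ there is a tame function $\Phi$ such that, for $(x,y)\in\Pi$ with $x\in\Sigma_0$ and for $T\geq0$,
\[\Big|\int_0^T\varphi(X^t(x,y))\dd t-T\varphi(o)-S_{n(T,x)}\Phi(x)\Big|\leq C.\]
\end{lemma}
\begin{proof}
We may assume $\varphi(o)=0$. Inside the cube, the distance from $X^t(x,y)$ to $o$ is at most $|x|e^{\lambda t}+2e^{-\alpha\lambda t}$. Hence $\int_0^{\tau(x)}|\varphi(X^t(x,y))|\dd t$ is bounded. The function $\hat\Phi(x,y)=\int_0^{\tau(x)}\varphi(X^t(x,y))\dd t$ is uniformly Lipschitz in $y$. It extends continuously to each closed half of $\Pi$, by dominated convergence applied to each half of the passage. By (L3) the series
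\[\Psi(x,y)=\sum_{i\geq0}\big(\hat\Phi(R^i(x,y))-\hat\Phi(R^i(x,0))\big)\]
converges uniformly. The function $\Phi(x)=\hat\Phi(x,0)+\Psi(R(x,0))$ is tame, and $\hat\Phi=\Phi+\Psi-\Psi\circ R$. The estimate follows.
\end{proof}

Let $\E$ be the set of ergodic $f$-invariant probability measures $\mu$ on $\Sigma_0$ with $\int d\dd\mu<\infty$. Lifting along the contracting fibers and suspending gives a bijection $\mu\mapsto\tilde\mu$ from $\E$ onto the set of ergodic measures of the flow other than $\delta_o$ (see \cite{AP10}). By Abramov's formula and Lemma~\ref{reduce},
\begin{equation}\label{abramov}
F(\tilde\mu)=\frac{h(\mu)-\int\log f'\dd\mu}{\int\tau\dd\mu},\qquad
\int\varphi\dd\tilde\mu=\varphi(o)+\frac{\int\Phi\dd\mu}{\int\tau\dd\mu},
\end{equation}
where $h(\mu)$ is the entropy of $\mu$. We say a function $g$ of logarithmic type has {\it nonpositive pressure} if $h(\mu)+\int g\dd\mu\leq0$ for all $\mu\in\E$.

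\begin{lemma}\label{usc}
If $g=G+\kappa d$ has nonpositive pressure and $\kappa<0$, then
\[\limsup_{n\to\infty}\frac1n\log\sum_{|w|=n}\sup_{[w]\cap\Sigma_0}e^{S_ng}\leq0.\]
\end{lemma}
\begin{proof}
The functions $g_M=G+\kappa\min(d,M)$ are continuous on $\Sigma$ and decrease to $g$. By the variational principle \cite{Wal82}, the left-hand side is at most $h(\mu_M)+\int g_M\dd\mu_M$ for some invariant measure $\mu_M$ on $\Sigma$. Let $\mu$ be a limit point as $M\to\infty$. The entropy is upper semicontinuous on a subshift. So the left-hand side is at most $h(\mu)+\int g_{M}\dd\mu$ for every $M$, and hence at most $h(\mu)+\int g\dd\mu$. If this is not $-\infty$, then $\int d\dd\mu<\infty$ and almost all ergodic components of $\mu$ lie in $\E$.
\end{proof}

\subsection{The inducing domain}\label{s-dom}
Our inducing domain is $U=[1/2,3/4]$. A compact interval $J$ is an {\it $n$-branch onto $J'$} if $0\notin f^i(J)$ for $0\leq i<n$ and $f^n(J)=J'$. Its {\it cost} is $n+\max_JS_nd$. By (L1) we can fix $K=[-\bar x,\bar x]$ with $\bar x<1$ and $f([-1,1]\setminus K)\subset K$.

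\begin{lemma}\label{cover}
There are $C,\eta_0>0$ with the following properties.
\begin{itemize}
\item[(a)] Every interval $J$ contains a branch onto $U$ of cost at most $C(1+\log(2/|J|))$.
\item[(b)] If a compact interval $J$ meets $K$ and $|J|\leq\eta_0$, then $U$ contains a branch onto $J$ of cost at most $C$.
\end{itemize}
\end{lemma}
\begin{proof}
We recall Williams' argument \cite{Wil79}. Replace an open interval by its image if it does not contain $0$, and by the image of the longer of its two parts if it does. Repeat. Since $(\inf f')^2>2$, two consecutive intervals must eventually contain $0$. The second has an endpoint at $\pm1$, so it contains $(-1,0)$ or $(0,1)$. Also $f(-1)<0<f(1)$. Consequently:
\begin{equation}\label{leo}
\begin{gathered}\text{every interval contains a branch onto any given}\\
\text{compact subinterval of $(-1,f(1))$ or of $(f(-1),1)$.}\end{gathered}
\end{equation}
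These two open intervals cover $K$, which gives (b).

For (a), choose $\ell_0$ such that $f'\geq8$ on $[-2\ell_0,2\ell_0]\setminus\{0\}$. Every interval longer than $\ell_0$ contains one of finitely many fixed intervals, so \eqref{leo} deals with it at a bounded cost. Let $J$ be compact with $|J|\leq\ell_0$. If ${\rm dist}(J,0)\geq|J|$, put $J'=J$. Otherwise let $J'$ be the quarter of $J$ farthest from $0$. In both cases ${\rm dist}(J',0)\geq|J'|$, and
\[|f(J')|\geq\sqrt2|J|,\qquad \log\frac{|f(J')|}{|J|}\geq(1-\alpha)\max_{J'}d-C.\]
Repeat with $f(J')$ until the length exceeds $\ell_0$. The first inequality bounds the number of steps, and the sum of the second over all steps bounds the cost.
\end{proof}

\subsection{Local Gibbs property}\label{s-gibbs}
For $x\in\Sigma_0$ put $r_0(x)=1$ and
\[r_n(x)=\min_{0\leq i<n}|x_i|\,(f^{n-i})'(x_i)\qquad(n\geq1).\]
This is the scale reached at time $n$ by the orbits that stay close to that of $x$, relative to its distance from $0$. Note that
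\begin{equation}\label{cocycle}r_{i+j}(x)=\min\{r_i(x)(f^j)'(x_i),\ r_j(x_i)\}\qquad(j\geq1).\end{equation}

\begin{prop}\label{gibbs}
Let $\mathcal F$ be a finite family of functions of logarithmic type and let $\varepsilon>0$. There is $\delta>0$ such that the following holds for all large $N$. If $1\leq n\leq N$, $x\in K\cap\Sigma_0$ and $r_n(x)\geq e^{-\delta N}$, then there are integers $n_\pm\geq0$ with $n_-+n_+\leq\varepsilon N$ and an $(n_-+n+n_+)$-branch $U(x)\subset U$ onto $U$ such that $f^{n_-}(U(x))$ lies in the $n$-cylinder of $x$, and
\[|S_{n_-+n+n_+}g(y)-S_ng(x)|\leq\varepsilon N\quad\text{for }y\in U(x)\cap\Sigma_0,\ g\in\mathcal F.\]
\end{prop}
For $g=\log f'$ this says that $|U(x)|$ is given by the Birkhoff sum of the original potential $-\log f'$, up to a small exponential error. This plays the role of the local Gibbs state of \cite{Tak23}.

\begin{proof}
Given $\delta>0$, take $0<\eta\leq\min(\eta_0,1/2)$ such that $d$ and $\log f'$ change by at most $\delta$ between any two points $z,z'$ with $|z'-z|\leq\eta|z|$. Let $J$ be the largest interval between $0$ and $x$ with endpoint $x$ such that $|y_i-x_i|\leq\eta|x_i|$ for all $y\in J$ and $i<n$. It is a compact subinterval of the $n$-cylinder of $x$. By maximality, $|f^i(J)|=\eta|x_i|$ for some $i<n$. Hence
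\[|f^n(J)|\geq\eta e^{-\delta n}r_n(x)\geq\eta e^{-2\delta N}.\]
For large $N$ we have $|S_ng(y)-S_ng(x)|\leq C\delta N$ for $y\in J\cap\Sigma_0$ and $g\in\mathcal F$. Compose a branch from $U$ onto $J$, the map $f^n|_J$, and a branch from $f^n(J)$ onto $U$, as given by Lemma~\ref{cover}. For large $N$ the first and the last cost at most $C\delta N$ together, and so they contribute at most $C\delta N$ to the Birkhoff sums. The constants $C$ do not depend on $\delta$, and it remains to take $\delta$ small.
\end{proof}

We draw two consequences, one for each direction of the LDP.

\begin{lemma}\label{many}
Let $\mu\in\E$, let $\mathcal F$ be a finite family of functions of logarithmic type and let $\varepsilon>0$. For arbitrarily large $n$, the interval $U$ contains at least $e^{n(h(\mu)-\varepsilon)}$ pairwise disjoint $n$-branches onto $U$, on each of which $|S_ng-n\int g\dd\mu|\leq\varepsilon n$ for all $g\in\mathcal F$.
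\end{lemma}
\begin{proof}
Let $\varepsilon'>0$ and take $\delta$ from Proposition~\ref{gibbs} for $\varepsilon'$. We have $\mu(K)\geq1/2$. Since $d$ is integrable, $r_N(x)\geq\min_{i<N}|x_i|\geq e^{-o(N)}$ for $\mu$-a.e.\ $x$. By the theorems of Birkhoff and Shannon-McMillan-Breiman, for large $N$ at least $e^{N(h(\mu)-\varepsilon')}$ cylinders of length $N$ contain a point $x\in K\cap\Sigma_0$ with $r_N(x)\geq e^{-\delta N}$ and $|S_Ng(x)-N\int g\dd\mu|\leq\varepsilon'N$ for all $g\in\mathcal F$. Pick one such point in each cylinder, apply Proposition~\ref{gibbs}, and keep the branches with the most frequent pair $(n_-,n_+)$. They have distinct itineraries, so they are disjoint. Now take $\varepsilon'$ small.
\end{proof}

Adding up the lengths of these branches gives Ruelle's inequality $h(\mu)\leq\int\log f'\dd\mu$. That is, $-\log f'$ has nonpositive pressure.

\begin{lemma}\label{good}
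Suppose $g$ has nonpositive pressure, and let $\varepsilon>0$. There is $\delta>0$ such that for all large $N$ and $0\leq n\leq N$,
\[B_n:=\sum_{|w|=n}\sup\big\{e^{S_ng(x)}\colon x\in[w]\cap K\cap\Sigma_0,\ r_n(x)\geq e^{-\delta N}\big\}\leq e^{2\varepsilon N},\]
where an empty supremum is $0$.
\end{lemma}
\begin{proof}
Let $n\geq1$. Choose any point $x_w$ in each of the nonempty sets above, and apply Proposition~\ref{gibbs} with $\mathcal F=\{g\}$. Sort the words by $(n_-,n_+)$ into at most $(\varepsilon N+1)^2$ classes. In one class $W$ the branches $U(x_w)$ are disjoint, and they define a full shift for $f^{n'}$, where $n'=n_-+n+n_+$. Let $\mu'$ be the Bernoulli measure on it with weights proportional to $e^{S_ng(x_w)}$. Then $\mu=\frac1{n'}\sum_{i<n'}f^i_*\mu'$ belongs to $\E$, and
\[0\geq n'\Big(h(\mu)+\int g\dd\mu\Big)\geq\log\sum_{w\in W}e^{S_ng(x_w)}-\varepsilon N.\]
Summing over the classes finishes the proof.
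\end{proof}

\subsection{Subexponential bound on partition functions}\label{s-part}
The next proposition is the main estimate. Put
\[b_N=\max\{d(c_j^\pm)\colon 1\leq j\leq N\},\]
with $b_N=\infty$ if one of these points is $0$.

\begin{prop}\label{main}
Let $q=G+\gamma d$ with $G$ tame and $\gamma<1$, and suppose that $g=q-\log f'$ has nonpositive pressure. Put $\gamma^+=\max(\gamma,0)$ and
\[Z_n=\int_{-1}^1e^{S_nq(x)}|x_n|^{-\gamma^+}\dd x.\]
\begin{itemize}
\item[(a)] If $\gamma<1-\alpha$, then $\max_{n\leq N}Z_n\leq e^{o(N)}$ as $N\to\infty$.
\item[(b)] If $\gamma\geq1-\alpha$, the same holds along any sequence of $N$ for which $b_N=o(N)$.
\end{itemize}
\end{prop}
\begin{proof}
On an $n$-cylinder, the substitution $y=x_n$ turns $e^{S_nq(x)}\dd x$ into $e^{S_ng(x)}\dd y$. Also $|y|^{-\gamma^+}$ is integrable. So (a) follows from Lemma~\ref{usc}.

We prove (b). Let $Z_n^K$ be the integral restricted to $K$. Outside $K$ the function $q$ is bounded and $f$ maps into $K$, so $Z_n\leq Z_n^K+CZ^K_{n-1}$. It suffices to bound $Z_n^K$. Fix $\varepsilon>0$, take $\delta$ from Lemma~\ref{good}, and let $N$ be so large that $b_N\leq\delta N/4$. The points with $r_n(x)\geq e^{-\delta N}$ contribute at most $CB_n$ to $Z_n^K$. The remaining points are handled in three steps. We give the argument for the right side of $0$, the left side being the same. Write $c_j=c_j^+$ and $D_j=(f^{j-1})'(c_1)$.

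\smallskip\noindent{\it Step 1: orbits that follow the separatrix.} For $1\leq l\leq N$ define $t_l>0$ by $t_l^\alpha D_l=e^{-\delta N/2}$. We claim that for $0<y\leq t_l$ and $1\leq j\leq l$,
\begin{equation}\label{bind}0<y_j-c_j\leq e^{-\delta N/3}.\end{equation}
Suppose this holds at all times $1\leq i<j$. Since $|c_i|\geq e^{-\delta N/4}$, the interval $[c_i,y_i]$ avoids $0$, and the oscillation of $d$ and $\log f'$ on it is at most some $\omega_N$ with $\omega_N\to0$. As $y_1-c_1\leq Cy^\alpha$ and $D_j\leq D_l$, we get
\[0<y_j-c_j\leq Cy^\alpha D_je^{N\omega_N}\leq e^{-\delta N/3}\]
for large $N$. This proves the claim.

It follows that $(0,t_l]$ lies in one cylinder of length $l+1$. For $y\in(0,t_l]\cap\Sigma_0$ we have, uniformly,
\begin{equation}\label{bind2}
|y_j|\geq\tfrac12e^{-\delta N/4}\quad(1\leq j\leq l),\qquad y\,(f^j)'(y)=y^\alpha D_je^{o(N)}\quad(1\leq j\leq l+1).
\end{equation}
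Moreover, the oscillation of $S_lq-\gamma d$ on this set is $o(N)$.

\smallskip\noindent{\it Step 2: the last excursion.} Suppose $r_n(x)<e^{-\delta N}$. Let $i<n$ be the last time with $r_i(x)\geq e^{-\delta N}$. Put $l=n-i$ and $y=x_i$, and suppose $y>0$. We claim that $y\leq t_l$.

If not, let $j\leq l$ be the least index with $y>t_j$. If $j=1$, then $r_1(y)\geq C^{-1}t_1^\alpha\geq e^{-\delta N}$. If $j\geq2$, then $y\leq t_{j-1}$, and \eqref{bind2} gives
\[r_j(y)\geq\min\big\{e^{-\delta N/2-o(N)},\tfrac12e^{-\delta N/4}\big\}\geq e^{-\delta N}.\]
In both cases \eqref{cocycle} yields $r_{i+j}(x)\geq e^{-\delta N}$, contrary to the choice of $i$.

\smallskip\noindent{\it Step 3: comparison with a complete excursion.} By Step 2 and the substitution $y=x_i$, the points with a given $i$ and with $x_i>0$ contribute to $Z_n^K$ at most
\[B_i\int_0^{t_l}e^{S_lq(y)}|y_l|^{-\gamma}\dd y.\]
Choose $y^*\in(t_l/2,t_l)\cap\Sigma_0$. Because $\gamma<1$, Step 1 bounds the integral by
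\[e^{\delta N/4+o(N)}\,y^*e^{S_lq(y^*)}.\]
By \eqref{bind2} we have $y^*=e^{-\delta N/2+o(N)}/(f^l)'(y^*)$ and $r_l(y^*)\geq e^{-\delta N}$. So the integral is at most $e^{o(N)}e^{S_lg(y^*)}\leq e^{o(N)}B_l$.

Altogether,
\[Z_n^K\leq CB_n+e^{o(N)}\sum_{i<n}B_iB_{n-i}\leq e^{4\varepsilon N+o(N)}.\]
Since $\varepsilon$ is arbitrary, (b) follows.
\end{proof}

\subsection{Periodic orbits near the equilibrium}\label{s-liou}
When $\beta=\infty$, we will need only part (a) of Proposition~\ref{main}, for the following reason. A generic statement of this kind, and examples where $\delta_o$ is isolated among the ergodic measures, appear in \cite{STW}.

\begin{lemma}\label{liouville}
If $\beta=\infty$, then $\sup_{\mu\in\E}\int d\dd\mu=\infty$. Consequently $Q(\varphi)\geq\varphi(o)-(1-\alpha)\lambda$ for all $\varphi\in C(\N)$.
\end{lemma}
\begin{proof}
For Lipschitz $\varphi$, the second assertion follows from the first by \eqref{abramov} and (L2). It extends to $C(\N)$ by approximation.

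Suppose that the supremum is a finite number $L$. We may assume that the sequence $c_j=c_j^+$ is responsible for $\beta=\infty$. Let $\rho_n\in(0,1]$ be the largest number such that $(0,\rho_n)$ lies in an $n$-cylinder. There is $c>0$ such that for $0<y<y'<\rho_n$,
\begin{equation}\label{grow}f^n(y')-f^n(y)\geq f(y')-f(y)\geq c\,(y'^\alpha-y^\alpha).\end{equation}

Suppose that $\rho=\rho_{n+1}\leq\rho_n/3$ and that $\rho$ is below a small constant $\rho_*$. Then $f^n(\rho)=0$, and $f^n[\rho,2\rho]\supset[\rho,2\rho]$ by \eqref{grow}. So $[\rho,2\rho]$ contains a point of period $n$ in $\Sigma_0$, which forces $d(2\rho)\leq Ln$. Thus
\[\rho_{n+1}\geq\min\{\rho_n/3,\ \rho_*,\ e^{-Ln}/2\}\]
for all $n$. Hence $\rho_n\geq e^{-L_1n}$ for some constant $L_1\geq1$. Put $\alpha'=(1+\alpha)/2$. Enlarging $L_1$, we may assume that $e^{-L_1}\leq\min(\eta_0,\bar x)$ and that $cy^\alpha\geq y^{\alpha'}\geq2y$ for $0<y\leq e^{-L_1}$.

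Take $j$ with $B=d(c_j)/j$ very large. If instead some $c_j=0$, take the first such $j$ and any large $B$. Put $\rho=e^{-L_1(j+1)}$ and $\psi=f^j|_{(0,\rho]}$. If $c_j<0$, then $\psi$ vanishes at a point of $(0,|c_j|]$. This gives $\rho_{j+1}\leq|c_j|$, which is impossible for large $B$. So $\psi(0^+)=c_j\geq0$, and $\psi(y)\geq y^{\alpha'}\geq2y$.

The interval $(\rho/2,\rho)$ contains at most one point of the $\psi$-orbit of $c_j$. Choose a compact interval $V\subset(\rho/2,\rho)$ of length $\rho/5$ that avoids this orbit. None of the pull-backs $V_l=\psi^{-l}(V)$ contains $c_j$. So either $V_l\subset(0,c_j)$, or $V_l$ can be pulled back once more. Since $d\geq(\alpha')^{-l}j$ on $V_l$, there is $l\leq C\log B$ such that $d\geq Bj$ on $V_l$.

By Lemma~\ref{cover}, $U$ contains a branch onto $V_l$ of bounded cost, and $V$ contains a branch onto $U$ of cost at most $Cj$. Composing these with $\psi^l$, we get a periodic orbit in $\Sigma_0$ which meets $V_l$ and has period at most $Cj\log B$. Here $C$ does not depend on $j$ or $B$. Hence $L\geq B/(C\log B)$, which is false for large $B$.
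\end{proof}

\section{Proofs of the main results}
Sections~\ref{s-low} and \ref{s-up} give the lower and upper bounds, and Section~\ref{s-A} combines them to prove Theorem~A. Theorem~B is proved in Section~\ref{s-B}. In Section~\ref{s-sel} we select the parameters for Theorem~C, which is proved in Section~\ref{s-C}.

\subsection{Lower bound for open sets}\label{s-low}
\begin{prop}\label{lower}
The bound \eqref{low} holds for every geometric Lorenz flow and every admissible $m$. In particular, $\liminf_{T\to\infty}\frac1T\log M_T(\varphi)\geq Q(\varphi)$ for all $\varphi\in C(\N)$.
\end{prop}
\begin{proof}
By the Fenchel--Moreau theorem, $I$ is the closed convex hull of $-F$. So it suffices to take
\[\nu=\theta_0\delta_o+\sum_{k=1}^r\theta_k\tilde\mu_k\in\mathcal G,\qquad\mu_k\in\E,\quad\theta_k\geq0,\quad\sum_{k=0}^r\theta_k=1,\]
and to bound the left-hand side of \eqref{low} from below by $-\theta_0\lambda+\sum_{k\geq1}\theta_kF(\tilde\mu_k)$.

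Choose finitely many Lipschitz functions $\varphi_i$ with $\varphi_i(o)=0$ which define a neighborhood of $\nu$ inside $\mathcal G$. Let $\Phi_i$ be given by Lemma~\ref{reduce}. Apply Lemma~\ref{many} to each $\mu_k$, with $\mathcal F$ consisting of $\tau$, $\log f'$ and the $\Phi_i$. We get a family $\mathcal U_k$ of $n_k$-branches. For large $T$ put $l_k=\lfloor\theta_kT/(n_k\int\tau\dd\mu_k)\rfloor$, so that $\sum l_kn_k\leq T/\inf\tau$. Put $C_0=2/\inf\tau$.

Consider the points $x\in J_0\cap\Sigma_0$ whose orbits do the following in order:
\begin{itemize}
\item follow a fixed branch onto $U$;
\item follow $l_1$ branches from $\mathcal U_1$, then $l_2$ branches from $\mathcal U_2$, and so on;
\item follow a fixed branch onto $[-\eta_0/2,\eta_0/2]$, and land within $e^{-\lambda(\theta_0+C_0\varepsilon)T}$ of $0$.
\end{itemize}
Their Lebesgue measure is at least
\[C^{-1}e^{-\lambda(\theta_0+C_0\varepsilon)T}\prod_{k=1}^r\exp\Big(l_kn_k\Big(h(\mu_k)-\int\log f'\dd\mu_k-2\varepsilon\Big)\Big).\]
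By \eqref{abramov}, this is $\exp\big(T(-\theta_0\lambda+\sum\theta_kF(\tilde\mu_k)+O(\varepsilon))\big)$.

The first two stages take flow time $(1-\theta_0)T$, up to an error $C_0\varepsilon T/2+O(1)$. The final passage near $o$ lasts at least $(\theta_0+C_0\varepsilon)T-O(1)$, so it is not finished at time $T+s_0$. Therefore $n(T+s,x)=\sum l_kn_k+O(\varepsilon T)$ for $0\leq s\leq s_0$. Lemma~\ref{reduce} and \eqref{abramov} now give
\[\int\varphi_i\dd V_T(X^s(x,y))=\int\varphi_i\dd\nu+O(\varepsilon)\]
for all $y$. So for small $\varepsilon$ these empirical measures lie in $\mathcal G$. We conclude by the admissibility of $m$, letting $\varepsilon\to0$. The second assertion follows by taking small neighborhoods of ergodic measures.
\end{proof}

\subsection{Upper bound for exponential moments}\label{s-up}
\begin{prop}\label{upper}
Let $\varphi\in C(\N)$.
\begin{itemize}
\item[(a)] $\limsup_{T\to\infty}\frac1T\log M_T(\varphi)\leq\max\{Q(\varphi),\varphi(o)-(1-\alpha)\lambda\}$.
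\item[(b)] If $\beta=0$, then $\limsup_{T\to\infty}\frac1T\log M_T(\varphi)\leq Q(\varphi)$.
\item[(c)] If $\liminf_{N\to\infty}b_N/N=0$, then $\liminf_{T\to\infty}\frac1T\log M_T(\varphi)\leq Q(\varphi)$.
\end{itemize}
\end{prop}
\begin{proof}
All the quantities are $1$-Lipschitz in $\varphi$, so we may assume that $\varphi$ is Lipschitz and $\varphi(o)=0$. Let $P>Q(\varphi)$. Then $P>-\lambda$. The function $q=\Phi-P\tau$ is of logarithmic type with $\gamma=-P/\lambda<1$. By \eqref{abramov}, $q-\log f'$ has nonpositive pressure. Let $Z_n$ be as in Proposition~\ref{main}.

For $n=n(T,x)$ we have $-P(T-S_n\tau(x))\leq\gamma^+d(x_n)+C$. Hence
\begin{equation}\label{section}
W(T):=\int_{-1}^1\exp\big(S_{n(T,x)}\Phi(x)\big)\dd x\leq Ce^{PT}\sum_{n\leq T/\inf\tau}Z_n.
\end{equation}
By Lemma~\ref{reduce} and the admissibility of $m$,
\[M_T(\varphi)\leq C\int_{-1}^1\int_0^{\tau(x)}\exp\big(S_{n(T+s,x)}\Phi(x)\big)\dd s\dd x.\]

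Suppose $P\leq0$. The integrand is at most $e^{C(T+1)}$, and the region $\{LT<s<\tau(x)\}$ has area at most $Ce^{-\lambda LT}$. For a large constant $L$, this region contributes at most $Ce^{PT}$. The rest contributes at most $C\int_0^{LT}W(T+s)\dd s$, and $e^{P(T+s)}\leq e^{PT}$.

Suppose $P>0$. Use the variables $x'=f(x)$ and $s'=\tau(x)-s$. The region $s'>T$ contributes at most $C$. Since $f'>1$, the rest contributes at most $C\int_0^TW(T-s')\dd s'$, and $e^{P(T-s')}\leq e^{PT}$.

In both cases \eqref{section} gives a constant $C_1$ such that, for $T\geq1$,
\[M_T(\varphi)\leq Ce^{PT}\Big(1+T^2\max_{n\leq C_1T}Z_n\Big).\]
If $P>-(1-\alpha)\lambda$, then $\gamma<1-\alpha$, and Proposition~\ref{main}(a) gives (a). If $\beta=0$, then $b_N=o(N)$, and Proposition~\ref{main} gives (b). For (c), take $T=N/C_1$ along a sequence with $b_N=o(N)$.
\end{proof}

\subsection{Proof of Theorem~A}\label{s-A}
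Part (a) follows from Propositions~\ref{lower} and \ref{upper}(a). If $\beta=0$, then \eqref{limit} holds for all $\varphi$ by Propositions~\ref{lower} and \ref{upper}(b). If $\beta=\infty$, it holds for all $\varphi$ by part (a) and Lemma~\ref{liouville}. By \cite[Theorem~4.5.3]{DZ98}, \eqref{limit} implies the upper bound on compact sets, with the Legendre transform $I$ of $Q$ as the rate function. Since $\mathcal M(\N)$ is compact, this is \eqref{up}.\qed

\subsection{Proof of Theorem~B}\label{s-B}
From now on $f=f_a$. We have $f_a'\geq\alpha a>5/3$ and $c_j^-=-c_j^+$. Write $c_j(a)=c_j^+$ and $D_j(a)=(f_a^{j-1})'(-1)$. Since $\partial_af_a(x)=xf_a'(x)/(\alpha a)$, wherever $c_1,\dots,c_{n-1}$ are nonzero we have
\[\frac{c_n'(a)}{D_n(a)}=\frac1{\alpha a}\sum_{i=1}^{n-1}\frac{c_i(a)}{D_i(a)}.\]
Here $c_1=-1$, $c_2=1-a<0$ and $\sum_{i\geq3}D_i^{-1}\leq9/10$. Therefore
\begin{equation}\label{trans}c_n'(a)\leq-D_n(a)/20\qquad(n\geq2).\end{equation}
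By induction, the parameters for which $c_1,\dots,c_{n-1}$ have prescribed signs form an interval, on which $c_n$ is decreasing.

Let $p=p(a)\in(0,1)$ be the solution of $f_a(p)=-p$, so that $\{p,-p\}$ is a periodic orbit. Call $a$ {\it homoclinic} if some $c_n(a)=0$. Call it {\it preperiodic} if it is not homoclinic and some $c_n(a)=p(a)$. By \eqref{trans}, there are only countably many homoclinic parameters.

\begin{lemma}\label{dense}
The homoclinic parameters and the preperiodic parameters are both dense in $A$.
\end{lemma}
\begin{proof}
For large $n$, \eqref{trans} gives $|c'_{n+1}|\geq\frac53|c_n'|-1\geq\frac32|c_n'|$. Start with an open parameter interval $\omega$ on which $c_n$ is continuous, and consider $c_n(\omega),c_{n+1}(\omega),\dots$. Whenever the image contains $0$, restrict $\omega$ to the part corresponding to the longer side. Since $(3/2)^2>2$, two consecutive images eventually contain $0$. The second then contains $(-1,0)$ or $(0,1)$. By the intermediate value theorem it also meets $-p(a)$ or $p(a)$ at some $a\in\omega$.
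\end{proof}

For each $B$, the set of $a$ such that $|c_n(a)|<e^{-Bn}$ for some $n$ is open and dense, by Lemma~\ref{dense}. On the intersection of these sets over $B\in\mathbb N$ we have $\beta=\infty$. This proves the residual statement.

For $A'\subset A$ put
\[\Theta_n(A')=\sum_{|w|=n}\sup\big\{1/(f_a^n)'(x)\colon a\in A',\ x\in[w]\text{ for }f_a\big\}.\]
This is submultiplicative in $n$. Fix $\varepsilon>0$ and $a_0\in A$. By Ruelle's inequality and Lemma~\ref{usc}, there is $l$ with $\Theta_l(\{a_0\})<e^{\varepsilon l/2}$.

The same inequality holds for a small interval $A'$ around $a_0$. Indeed, let $a_k\to a_0$ and $x^{(k)}\to x$, where $x^{(k)}$ has the itinerary $w$ of length $l$ for $f_{a_k}$. Either $x$ has the itinerary $w$ for $f_{a_0}$ and the derivatives converge, or one of the first $l$ points of its orbit is $0$ and $1/(f_{a_k}^l)'(x^{(k)})\to0$.

Hence $\Theta_n(A')\leq Ce^{\varepsilon n/2}$. By \eqref{trans},
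\[{\rm Leb}\{a\in A'\colon|c_n(a)|\leq e^{-\varepsilon n}\}\leq40e^{-\varepsilon n}\Theta_{n-1}(A')\leq Ce^{-\varepsilon n/2}.\]
The Borel--Cantelli lemma gives $\beta\leq\varepsilon$ almost everywhere in $A'$. Since $a_0$ and $\varepsilon$ are arbitrary, $\beta=0$ almost everywhere. The last assertion follows from Theorem~A.\qed

\subsection{Selection of parameters}\label{s-sel}
Put
\[\chi=\chi(a)=\log f_a'(p),\qquad e(x)=d(x)-d(p).\]
Then $\chi>1/2$ and $\log f_a'=\chi+(1-\alpha)e$. We look for a separatrix which stays near $\pm p$ most of the time, but makes rare and exponentially close returns to the side of $0$ from which it started.

\begin{prop}\label{select}
Let $\beta_0\in(0,1/4]$. For a dense set of $a\in A$, the parameter is not homoclinic and there are integers $j_m$ with $j_{m+1}/j_m\to\infty$ such that
\begin{equation}\label{shape}
c_{j_m}>0,\qquad d(c_{j_m})=(\beta_0+o(1))j_m,\qquad\sum_{i\leq j_{m+1}/2,\ i\neq j_m}|e(c_i)|=o(j_m).
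\end{equation}
\end{prop}
\begin{proof}
Write $e_i(a)=|d(c_i(a))-d(p(a))|$. Let $a_0$ be preperiodic, with $c_N(a_0)=p(a_0)$. We first construct, for all large $L$, a preperiodic parameter $a=a^{(L)}$ and an integer $j=j^{(L)}$ such that, as $L\to\infty$, we have $a\to a_0$, $j\to\infty$, and
\begin{equation}\label{step}
\begin{gathered}
c_j(a)>0,\qquad d(c_j(a))/j\to\beta_0,\\
\sum_{i\neq j}e_i(a)\leq C(a_0),\qquad\sum_{i\leq j/2}|e_i(a)-e_i(a_0)|\to0.
\end{gathered}
\end{equation}

For $a$ near $a_0$, let $h_a$ be the inverse branch of $f_a^2$ fixing $p(a)$, defined on a fixed small neighborhood $V$ of $p(a_0)$. By bounded distortion, $|h_a^l(z)-p|$ is comparable to $e^{-2l\chi(a)}|z-p|$, uniformly. The analytic function $c_N-p$ does not vanish identically, for otherwise $c_{N+2k}=p$ for all $k$, contrary to \eqref{trans}. So it has a constant sign $\varsigma$ just to the right of $a_0$.

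By \eqref{leo}, we can choose two points of $V$ for the map $f_{a_0}$. The first, $z_0$, lies on the side $\varsigma$ of $p$, and its orbit first hits $0$ at some time $n_0$. The second, $z_1$, satisfies $z_1>p$, and its orbit avoids $0$ and lands on $p$. Let $z_1(a)$ be the continuation of $z_1$.

Put $l=\lfloor\alpha\beta_0L/\chi(a_0)\rfloor\leq L/2$. Let $a'$ be the first parameter to the right of $a_0$ with $|c_N-p|=e^{-3L\chi(a_0)/2}$. Then $a'\to a_0$ as $L\to\infty$. For $a\in[a_0,a']$, the distance $|c_N-p|$ is much smaller than $h_a^l(z_1(a))-p$. Also $f_a^N(y)-c_N(a)$ is comparable to $y^\alpha$ for small $y>0$. So there is a continuous function $y(a)>0$ with
\[f_a^N(y(a))=h_a^l(z_1(a)),\qquad d(y(a))=2l\chi(a)/\alpha+O(1).\]
Let $z(a)$ be the point near $z_0$ with $f_a^{n_0}(z(a))=y(a)$. The point $h_a^L(z(a))$ lies on the side $\varsigma$ of $p$, at a distance comparable to $e^{-2L\chi(a)}$. Hence $c_N(a)-h_a^L(z(a))$ has opposite signs at $a_0$ and $a'$. Let $a$ be a zero of this function and put $j=N+2L+n_0$.

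Then $c_j(a)=y(a)$ and $a$ is preperiodic, and the first line of \eqref{step} holds. Apart from $c_j$, the orbit of $c_1$ consists of the following pieces:
\begin{itemize}
\item a bounded number of points, which stay away from $0$ as $L\to\infty$;
\item two stretches, starting at the times $N$ and $j+N$, which move away from $\pm p$ geometrically and end in $V$;
\item a final part equal to $\pm p$.
\end{itemize}
The first stretch ends at time $j-n_0$, and $e_i(a_0)=0$ for $i\geq N$. This gives the second line of \eqref{step}.

Now start from any preperiodic parameter and iterate the construction. We get parameters $a_m$ and integers $j_m$. At each step take $L$ so large that
\[j_{m+1}\geq(m+2)j_m,\qquad C(a_m)\leq j_{m+1}/(m+1),\]
\[\sum_{i\leq j_{m+1}/2}|e_i(a_{m+1})-e_i(a_m)|\leq2^{-m},\]
and $d(c_{j_{m+1}}(a_{m+1}))/j_{m+1}$ is within $2^{-m}$ of $\beta_0$. We also require all later parameters to lie in a small compact neighborhood of $a_m$ on which $c_1,\dots,c_{j_m}$ do not vanish. The limit $a=\lim a_m$ satisfies \eqref{shape}, and it can be made arbitrarily close to the initial parameter. Lemma~\ref{dense} gives the density.
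\end{proof}

\subsection{Proof of Theorem~C}\label{s-C}
Fix a parameter as in Proposition~\ref{select}. By \eqref{shape}, $\beta(a)=\beta_0$. Also $b_N=o(N)$ along $N=\lfloor j_{m+1}/2\rfloor$. So Proposition~\ref{upper}(c) gives
\begin{equation}\label{liminf}\liminf_{T\to\infty}\frac1T\log M_T(\varphi)\leq Q(\varphi)\quad\text{for all }\varphi\in C(\N).\end{equation}

An orbit which follows the separatrix up to the return $j_m$ gains a passage of depth $\beta_0j_m$ at no extra cost. An invariant measure must also account for the time needed to recover from that passage, and so it gains less. The next lemma makes this precise. Put
\[\beta_1=\Big(\frac1{\beta_0}+\frac\alpha\chi\Big)^{-1}<\beta_0.\]

\begin{lemma}\label{block}
For every $\varepsilon>0$ there is $\delta_0\in(0,p)$ such that
\[\alpha\int_{\{|x|<\delta_0\}}e\dd\mu\leq\chi+\beta_1+\varepsilon\quad\text{for all }\mu\in\E.\]
\end{lemma}
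\begin{proof}
It suffices to show that every $y\in\Sigma_0$ close enough to $0$ has a time $n\geq1$ with
\begin{equation}\label{blockineq}\alpha\sum_{i<n}|e(y_i)|\leq(\chi+\beta_1+C\varepsilon)n,\end{equation}
where $\varepsilon$ is small and $C$ does not depend on it. Indeed, the visits of a $\mu$-typical orbit to $(-\delta_0,\delta_0)$ can then be covered successively by disjoint blocks of this kind, and Birkhoff's theorem applies.

By symmetry let $y>0$. Put $k=d(y)$, and let $o(k)$ refer to $k\to\infty$. Let $j=j_m$ be the largest term of the sequence with $j_m\leq4k$. By \eqref{shape},
\[\sum_{i\leq2k,\ i\neq j}|e(c_i)|=o(k).\]
Put $\Delta_i=y_i-c_i$, so that $\Delta_1=ae^{-\alpha k}$. Let $n$ be the first time with $\Delta_n\geq e^{-\varepsilon k}$.

For $1\leq i<\min(n,2k)$ with $i\neq j$ we have $|c_i|\geq e^{-o(k)}$, so $y_i$ and $c_i$ have the same sign. This is also true for $i=j<n$, because $y_j>c_j>0$. Thus $\Delta_i$ is positive and grows at each step by a factor at least $5/3$, which gives $n\leq2k$. For $1\leq i<n$ with $i\ne j$,
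\begin{equation}\label{rate}
\begin{gathered}
\log(\Delta_{i+1}/\Delta_i)=\chi+(1-\alpha)e(c_i)+O(e^{-\varepsilon k/2}),\\
e(y_i)=e(c_i)+O(e^{-\varepsilon k/2}).
\end{gathered}
\end{equation}

Put $k'=d(y_j)$ if $j<n$, and $k'=0$ otherwise. If $j<n$, then
\[\Delta_{j+1}=a(y_j^\alpha-c_j^\alpha)\leq a\Delta_jy_j^{\alpha-1}.\]
In either case, $\Delta_n\geq e^{-\varepsilon k}$ and \eqref{rate} yield
\begin{equation}\label{time}\chi n\geq\alpha k-(1-\alpha)k'-\varepsilon k-o(k).\end{equation}
Consequently
\begin{equation}\label{depth}\alpha\sum_{i<n}|e(y_i)|\leq\alpha k+\alpha k'+o(k)\leq\chi n+k'+\varepsilon k+o(k).\end{equation}

If $j<n$, the inequalities $y_j\geq\Delta_j$ and $y_j\geq c_j$ give
\[k'\leq\alpha k-\chi j+o(k),\qquad k'\leq\beta_0j+o(k).\]
Inserting these into \eqref{time}, we get
\[\chi n\geq\chi j+\alpha k'-\varepsilon k-o(k)\geq\chi k'/\beta_1-\varepsilon k-o(k).\]
So $k'\leq\beta_1n+C\varepsilon k$ in both cases. Finally, $k'\leq\alpha k+o(k)$ and \eqref{time} show that $k\leq Cn$. Now \eqref{depth} gives \eqref{blockineq}.
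\end{proof}

\noindent{\it The observable.} Fix $b\in(\beta_1,\beta_0)$, put $\varepsilon=(b-\beta_1)/2$, and take $\delta_0$ from Lemma~\ref{block}. Choose a continuous function $\Phi_0$ on $[-1,1]$ such that $\Phi_0+v+d(p)=-b$ at both $p$ and $-p$. The functional
\[H(\mu)=h(\mu)+\int\big(\Phi_0+v+d(p)+\alpha\min\{e,e(\delta_0)\}\big)\dd\mu\]
is bounded and upper semicontinuous on the invariant measures of $\Sigma$. The only such measure with $\int\big||x|-p\big|\dd\mu=0$ is the one on $\{\pm p\}$, and there $H=-b$. By compactness, for a large constant $M$,
\[H(\mu)-M\int\big||x|-p\big|\dd\mu\leq-b+\varepsilon\quad\text{for all invariant }\mu.\]
Put $\Phi=\Phi_0-M\big||x|-p\big|$. We have
\[\Phi+\lambda\tau-\log f'=\Phi+v+d(p)+\alpha e-\chi.\]
So Lemma~\ref{block} gives, for all $\mu\in\E$,
\begin{equation}\label{neg}h(\mu)+\int(\Phi+\lambda\tau-\log f')\dd\mu\leq-b+\beta_1+2\varepsilon=0.\end{equation}

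Let $\zeta\geq0$ be a continuous function with support in $(0,s_0)$ and integral $1$. Define $\varphi(X^s(x,y))=\Phi(x)\zeta(s)$ for $0\leq s\leq s_0$, and $\varphi=0$ elsewhere in $\N$. Then $\varphi$ is continuous, $\varphi(o)=0$, and the conclusion of Lemma~\ref{reduce} holds with this $\Phi$. By \eqref{abramov}, \eqref{neg} and $F(\delta_o)=-\lambda$, we get $Q(\varphi)=-\lambda$. Hence \eqref{liminf} gives
\begin{equation}\label{final1}\liminf_{T\to\infty}\frac1T\log M_T(\varphi)\leq-\lambda.\end{equation}

\smallskip\noindent{\it The exceptional times.} Let $j=j_m$ and $k=(\chi+1)j/\alpha$. Let $y\in[e^{-k-1},e^{-k}]$. The computation \eqref{rate} shows that $0<y_i-c_i\leq e^{-j+o(j)}$ for $1\leq i\leq j$. Since $|c_i|\geq e^{-\beta_0j-o(j)}$, we have $y_i/c_i\to1$ uniformly for these $i$. Define
\[\lambda T_m=k+\sum_{i=1}^j(d+v)(c_i).\]
Then $T_m$ is comparable to $j$, and $S_{j+1}\tau(y)=T_m+o(j)$. So $n(T,y)=j+o(j)$ whenever $T=T_m+O(1)$.

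By Lemma~\ref{cover}, a fixed branch carries a part of $J_0$ onto a neighborhood of $0$. The initial points which it sends to such $y$ have $m$-measure at least $C^{-1}e^{-k}$. Therefore
\[M_{T_m}(\varphi)\geq\exp\Big(-k+\sum_{i=1}^j\Phi(c_i)+o(j)\Big),\]
that is,
\[e^{\lambda T_m}M_{T_m}(\varphi)\geq\exp\Big(\sum_{i=1}^j(\Phi+v+d)(c_i)+o(j)\Big).\]
By \eqref{shape}, the terms with $i<j$ add up to $-bj+o(j)$, and the last term is $\beta_0j+o(j)$. Since $b<\beta_0$, we obtain
\[\limsup_{T\to\infty}\frac1T\log M_T(\varphi)>-\lambda.\]

Together with \eqref{final1}, this is the strict inequality in Theorem~C. It persists under a uniformly small change of $\varphi$, so $\varphi$ can be taken $C^\infty$. If $V_T$ or the bounded variables $\int\varphi\dd V_T$ satisfied the LDP, then $\frac1T\log M_T(\varphi)$ would converge by Varadhan's lemma \cite[Theorem~4.3.1]{DZ98}. This is a contradiction.\qed

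\subsection{Scope of the results}
For $0<\beta<\infty$ we have proved Theorem~A(a) and exhibited counterexamples, but we have not determined exactly which of these flows satisfy the LDP. All our statements concern the geometric model. We make no claim about the Lorenz equations at the classical parameter values, for which we do not know the value of $\beta$.

\end{document}
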